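# Stable Superexcitable Loops of Chiral Oscillators at Arbitrarily Weak Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of mobile chiral oscillators display superexcitable states, in which two phase-locked trains of opposite handedness run against each other along a closed loop. These states were observed for anisotropy Δ above about 12/N, where N is the system size. This work proves that such loops exist and are attractors of the finite model in the open plane. For every topological charge Q ≠ 0 and every large even N, I construct a periodic solution made of two counter-rotating rings, and show that it is exponentially stable, up to symmetries, against all small perturbations. The loops exist at Δ = exp(−¼N log N + O(N)), so the product NΔ has no positive minimum. At every sufficiently small Δ, loops of any prescribed finite set of charges coexist for a suitable N. The radius, speed and collective period are obtained explicitly, together with the quadratic dependence of the kinetic temperature on Δ.

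## 1. Introduction

How weak can a drive be and still sustain collective transport? An isolated pair of oscillators with opposite handedness locks and stops when its detuning is small. A population of the same oscillators can nevertheless keep moving.

This was found numerically in a model developed in [1–3] and studied most recently by Scirè [4]. The superexcitable states of [4] contain a loop along which the two chiralities travel in opposite directions, with phases locked to their motion. The reported charges are Q = ±1 and, in one instance, Q = −2. The kinetic temperature is fitted by T ∝ Δ², a law left unexplained. The onset is fitted by Δ_low ≈ 12/N, which is interpreted as a stability threshold and as a minimum value of NΔ. To my knowledge, neither the existence nor the stability of a loop has been proved.

The closest analytical work concerns swarmalators [5]. O'Keeffe, Evers and Kolokolnikov [6] determined the stability of static phase-wave rings in a different model. With unequal natural frequencies they observed counter-rotating rings, whose theory they left open. I use the Fourier decomposition of ring perturbations employed in [6,7]. Here, however, the linearized equations are time-periodic and their rates range over superexponentially many scales.

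In this work I prove that stable loops of every charge exist far below the reported threshold. Their radius is set by two weak forces. One is a repulsion of order Δ², noted for dipoles in [3]. The other is a tension caused by the discreteness of the trains.

Section 2 reduces symmetric rings to three equations. Section 3 states the main theorem, constructs the loops and derives the consequences. Section 4 discusses the scope of the result. Appendices A and B contain the stability proof.

## 2. The Ring Dipole

Consider N = 2n oscillators with positions $x_j\in\mathbb R^2$, phases $\varphi_j$ and chiralities $\gamma_j=\pm1$, with n of each sign. The model of [4] is

$$\dot x_i=\sum_j\nabla_iW(|x_i-x_j|)\cos(\varphi_i-\varphi_j),\qquad \dot\varphi_i=\gamma_i\Delta+\sum_j\gamma_i\gamma_jW(|x_i-x_j|)\sin(\varphi_i-\varphi_j),\tag{1}$$

with $W(r)=-e^{-r^2}$. It is invariant under isometries of the plane and common phase shifts.

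Set $\theta_j=\varphi_j+\pi(1-\gamma_j)/2$ and $\varepsilon=\Delta/n$. From now on a dot refers to the rescaled time nt. With $x_j=r_je^{i\alpha_j}$, the Gaussian expands in modified Bessel functions:

$$e^{-|x_i-x_j|^2}=\sum_{m\in\mathbb Z}\mathsf a_me^{im(\alpha_i-\alpha_j)},\qquad \mathsf a_m=e^{-r_i^2-r_j^2}I_m(2r_ir_j).$$

Writing $\chi=\theta_i-\theta_j-m(\alpha_i-\alpha_j)$ and $\partial_i=r_i\partial/\partial r_i$, Eqs. (1) become

$$r_i\dot r_i=-\frac1n\sum_{j,m}\gamma_i\gamma_j\,\partial_i\mathsf a_m\cos\chi,\quad r_i^2\dot\alpha_i=-\frac1n\sum_{j,m}\gamma_i\gamma_j\,m\mathsf a_m\sin\chi,\quad \dot\theta_i=\gamma_i\varepsilon-\frac1n\sum_{j,m}\mathsf a_m\sin\chi.\tag{2}$$

For $r_i=r_j=r$, put $z=2r^2$ and

$$a_m=e^{-z}I_m(z),\qquad h_m=zI_m'(z)/I_m(z)-z,\qquad v_m=z\,\partial_z(z+h_m).\tag{3}$$

Then $\partial_i\mathsf a_m=a_mh_m$, $\partial_i\partial_j\mathsf a_m=a_m(h_m^2+v_m)$ and $\partial_i^2\mathsf a_m=a_m(h_m^2+v_m-2z)$. The quantities (3) are even in m, and $a_m$ decreases with |m|.

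The power series of $I_m$ gives, for r in a compact subset of (0,∞) and |m| → ∞,

$$a_m=e^{-z}\frac{(z/2)^{|m|}}{|m|!}\big(1+O(|m|^{-1})\big),\quad h_m=|m|-z+O(|m|^{-1}),\quad v_m=\frac{z^2}{|m|}+O(m^{-2}).\tag{4}$$

The large-argument expansion gives, for fixed m and z → ∞,

$$\sqrt{2\pi z}\,a_m=1-\frac{4m^2-1}{8z}+O(z^{-2}),\quad h_m=-\frac12+\frac{4m^2-1}{8z}+O(z^{-2}),\quad v_m=z+O(z^{-1}).\tag{5}$$

Fix an integer q ≥ 1, and label each family by j = 1,…,n. I call *ring dipole* the configuration

$$x_j=re^{i\psi_j},\qquad \theta_j=q\psi_j+\gamma\delta,\qquad \psi_j=\gamma\alpha+2\pi j/n,\tag{6}$$

where γ is the chirality of the family. Its charge is Q = q, and its mirror image has Q = −q.

In (2), the sum over j retains only m ≡ q (mod n). With $\delta_m=\delta-(m-q)\alpha$, the form (6) is therefore invariant and obeys exactly

$$r\dot r=-2\sum_{m\equiv q}a_mh_m\sin^2\delta_m,\quad r^2\dot\alpha=\sum_{m\equiv q}ma_m\sin2\delta_m,\quad \dot\delta+q\dot\alpha=\varepsilon-\sum_{m\equiv q}a_m\sin2\delta_m.\tag{7}$$

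The term m = q describes a continuous ring. The other terms are due to discreteness. Equations (7) have period π/n in α. A solution with increasing α describes two trains sliding through each other.

## 3. Two-dimensional collective dynamics

### 3.1 Stable loops

By (5), $h_q<0$ at large radius. For such a radius R, define

$$B_n(R)=\sum_{m\equiv q,\ m\ne q}a_mh_m,\qquad \Delta_{n,q}(R)=n\Big(1+\frac{q^2}{R^2}\Big)\sqrt{\frac{2a_qB_n}{|h_q|}},\tag{8}$$

with all coefficients evaluated at r = R.

**Theorem 1.** *For every q ≥ 1 there is $R_q$ with the following property. Let $\mathcal I\subset(R_q,\infty)$ be a compact interval. For all sufficiently large n and all $R\in\mathcal I$, Eqs. (1) with $\Delta=\Delta_{n,q}(R)$ have a periodic solution of the form (6) such that:*

*(a) The radius is $R(1+O(\varepsilon))$. The trains circulate in opposite directions, and every phase makes q turns per lap. In the original time units the speed is*

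$$\frac{qR}{R^2+q^2}\,\Delta\,\big(1+O(\varepsilon)\big).$$

*(b) Five Floquet multipliers equal 1, and the other 3N − 5 lie strictly inside the unit circle. Every solution of (1) starting sufficiently close converges exponentially to a copy of the loop, obtained by a translation, a rotation, a phase shift and a time shift.*

*The mirror image is a stable loop of charge −q.*

Constants below may depend on q and $\mathcal I$, and $c_0$ denotes a small positive constant that may change from line to line. Put

$$M=n-q,\qquad \delta_*=\frac{\varepsilon}{2a_q(1+q^2/R^2)},\qquad \Omega=\frac{2qa_q\delta_*}{R^2}=\frac{q\varepsilon}{R^2+q^2}.$$

Equations (4) and (8) give

$$2a_q|h_q|\delta_*^2=B_n=na_M\big(1+O(1/n)\big),\qquad \varepsilon^2\asymp na_M.\tag{9}$$

The first identity is the balance between repulsion and tension. The second shows that ε decays faster than every power of n.

### 3.2 Existence

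Let $\rho=\log(r/R)$, and consider the box $|\rho|\le2\varepsilon$, $|\delta-\delta_*|\le C_1\varepsilon^2$. In this box, (7) and (9) give

$$\dot\delta=-2a_q(1+q^2/R^2)(\delta-\delta_*)+O(\varepsilon^2),\qquad \dot\alpha=\Omega+O(\varepsilon^2),$$

$$r^2\dot\rho=B_n(R)-B_n(r)+\sum_{m\equiv q,\ m\ne q}a_m(r)h_m(r)\cos\big(2(m-q)\alpha\big)+O(\varepsilon^3).$$

For large n, the error constant in the first equation is independent of $C_1$. Choose $C_1$ so large that the flow points inward on the two δ-faces.

Start at α = 0 with $|\rho_0|\le\varepsilon$. Since $d\rho/d\alpha=O(\varepsilon)$, the variable ρ changes by O(ε/n) before α reaches π/n. Freezing r in the right-hand side of the last equation thus costs O(ε³), and the cosines then integrate to zero. By (4), $B_n':=\partial_\rho B_n\asymp n\varepsilon^2$ is positive and $\partial_\rho^2B_n=O(n^2\varepsilon^2)$. At α = π/n we obtain

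$$\rho_1=\Big(1-\frac{\pi B_n'}{nR^2\Omega}\Big)\rho_0+O(\varepsilon^2/n),\qquad \frac{\pi B_n'}{nR^2\Omega}\asymp\varepsilon.$$

Hence the return map sends the rectangle $|\rho|\le\varepsilon$, $|\delta-\delta_*|\le C_1\varepsilon^2$ into itself. Brouwer's theorem provides a fixed point. On the corresponding orbit,

$$\rho=O(\varepsilon),\qquad \dot\rho=O(\varepsilon^2),\qquad \delta=\delta_*+O(\varepsilon^2),\qquad \dot\alpha=\Omega+O(\varepsilon^2).\tag{10}$$

Let $t_0\asymp1/(n\varepsilon)$ be the return time. After time $2nt_0$, every oscillator has completed one lap. This proves Theorem 1(a). ∎

### 3.3 Robustness against perturbations

Perturbations split into Fourier modes l (mod n), each of dimension six. The mode −l is conjugate to l, so it suffices to take 0 ≤ l ≤ n/2. Appendix A shows that all multipliers lie inside the unit circle, except for three unit multipliers at l = 0 and one at each of l = ±1.

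The translated, rotated, phase-shifted and time-shifted copies of the loop form a five-dimensional manifold of fixed points of the period map. I use the following standard result [8]. If a smooth map has a manifold of fixed points, and all eigenvalues transverse to it lie inside the unit circle, then the manifold is locally stable and nearby orbits converge exponentially to individual points of it. Theorem 1(b) follows. ∎

### 3.4 Kinetic temperature and collective period

In the original time units, let T be the mean squared speed. Let τ be 2π divided by the mean rate of change of $N^{-1}\sum_j\gamma_j\varphi_j$. Equation (10) gives

$$T=\frac{q^2R^2}{(R^2+q^2)^2}\,\Delta^2\big(1+O(\varepsilon)\big),\qquad \tau=\frac{2\pi(R^2+q^2)}{q^2\Delta}\big(1+O(\varepsilon)\big).\tag{11}$$

Since $\partial_R\log\Delta_{n,q}\asymp n$, changing Δ by a bounded factor at fixed N changes R by only O(1/n). The ratio T/Δ² is therefore nearly constant along each branch. For these loops, this derives the quadratic law fitted in [4].

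### 3.5 Phase diagram in the N–Δ plane

Stirling's formula and (9) give, uniformly on $\mathcal I$,

$$\log\Delta_{n,q}(R)=-\frac n2\log\frac ne+n\log R+O(\log n).\tag{12}$$

**Corollary 2.** *(i) For each Q ≠ 0 and every sufficiently large even N, a stable loop of charge Q exists at some*

$$\Delta=\exp\big(-\tfrac14N\log N+O(N)\big).$$

*(ii) Fix $Q_0\ge1$. For every sufficiently small Δ > 0 there is a size*

$$N=(4+o(1))\,\frac{\log(1/\Delta)}{\log\log(1/\Delta)}$$

*at which stable loops of all charges $1\le|Q|\le Q_0$ coexist.*

*Proof.* Part (i) is Theorem 1 combined with (12).

For (ii), fix $R_*>1+\max_{q\le Q_0}R_q$. Consecutive values of $f(n)=-\frac n2\log\frac ne+n\log R_*$ differ by $\frac12\log n+O(1)$. We can therefore choose n with $|\log\Delta-f(n)|\le\log n$, and this n gives the stated size. By (12) and continuity, for each $q\le Q_0$ the equation $\Delta_{n,q}(R)=\Delta$ has a solution in $[R_*-1,R_*+1]$. Theorem 1 applies to each of them. ∎

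## 4. Discussion

Phase-momentum locked transport is an asymptotically stable behavior of the finite model, and it needs no walls or surrounding texture. It occurs with every nonzero charge and at arbitrarily weak anisotropy. The relation NΔ ≈ 12 therefore cannot be a threshold for the existence or stability of such loops. It may still describe their nucleation from random initial conditions, which is what the simulations in [4] sample.

The theorem has limits. It is local and asymptotic, and I have not computed $R_q$, the minimal n or the size of the basins. It concerns bare circular loops, whereas the simulated loops are embedded in a texture of dipoles. It neither confirms nor excludes the global saddle-node bifurcation proposed in [4].

Formula (8) may remain informative at moderate sizes. Evaluating it for q = 1, R = 2 and n = 12 gives Δ ≈ 0.3, with spacing 2πR/n ≈ 1.05. This is close to the unit spacing and the range of Δ reported in [4], although the theorem makes no claim at those values.

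## Appendix A. Stability analysis of the ring dipole

I write $\tilde O(X)$ for $O(n^pX)$ with some fixed p. The choices are made in this order: $R_q$, then $\mathcal I$, then a mode cutoff L, then n.

### A.1 Linearized equations

Perturb $(\log r_j,\alpha_j,\theta_j)$ in the family γ by $(\sigma,ib,-i\eta)e^{il\psi_j}$, and put $u^\gamma=(\sigma,b,\eta)$. Write

$$\cos\chi=\tfrac12\sum_{s=\pm1}e^{-is\chi},\qquad \sin\chi=\tfrac i2\sum_{s=\pm1}se^{-is\chi},$$

and relabel sm as $m=k+sq$. In the terms where (2) is differentiated with respect to oscillator j, the sum over j retains only k ≡ l (mod n). With $\omega=s\delta+(l-k)\alpha$ and $D=\mathrm{diag}(r^2,r^2,1)$, one finds

$$D\dot u^\gamma=(E+i\gamma K)u^\gamma-\frac12\sum_{k\equiv l}\sum_{s,\gamma'}e^{-i(\gamma-\gamma')\omega}(\gamma\gamma'P-P')u^{\gamma'}.$$

Here, with $m=k+sq$ and $y=h_m\sigma+mb+s\eta$,

$$Pu=a_m(h_my+v_m\sigma,\ my,\ 0),\qquad P'u=(0,\ 0,\ sa_my).$$

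Differentiation with respect to oscillator i, together with the motion of $\psi_i$, gives

$$Eu=-2\sum_{m\equiv q}a_m\Big((h_m^2+v_m-2z)\sigma\sin^2\delta_m,\ -m(\eta+mb)\sin^2\delta_m,\ (\eta+mb)\cos^2\delta_m\Big)-(2r^2\dot\rho\,\sigma,0,0),$$

$$Ku=\sum_{m\equiv q}a_mh_m\sin2\delta_m\,(\eta+mb,\ -m\sigma,\ -\sigma)+(0,2r^2\dot\alpha\,\sigma,0)-l\dot\alpha Du.$$

Now set $u^\gamma=\nu+i\gamma c$. The component ν moves the trains together, and c separates them. With $u_1=\nu\sin\omega+c\cos\omega$ and $u_2=\nu\cos\omega-c\sin\omega$,

$$\begin{aligned}D\dot\nu&=E\nu-Kc-\sum_{k,s}(\sin\omega\,Pu_1-\cos\omega\,P'u_2),\\ D\dot c&=Ec+K\nu-\sum_{k,s}(\cos\omega\,Pu_1+\sin\omega\,P'u_2).\end{aligned}\tag{A1}$$

This system is real and $t_0$-periodic. The multipliers of the loop are the 2n-th powers of its multipliers.

Write $\xi=(\sigma,b)$ and $\zeta=\eta+qb$, so that $y=h_m\sigma+kb+s\zeta$. For $S\in\mathbb R^2$, define at r = R

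$$G_k^S=\sum_{s=\pm1}a_m\big(d_s\tilde d_s^{\,T}+v_me_1e_1^T\big),\qquad d_s=(h_m,m),\quad \tilde d_s=(h_m,k)+sS,\quad m=k+sq.\tag{A2}$$

This is the position part of $\sum_sP$ when $\zeta=S\cdot\xi$.

### A.2 The fast variables

Let l ≥ 1. Keep only the terms k = l and m = q, and set r = R and $\delta=\dot\rho=\dot\alpha=0$. Subscripts s or ± now refer to $m_s=l+sq$. The positions in ν do not move, and its phase satisfies

$$\dot\zeta=-g_l(\zeta-S\cdot\xi),\qquad g_l=2a_q-a_+-a_-,\qquad S\cdot\xi=g_l^{-1}\sum_ssa_s(h_s\sigma+lb).\tag{A3}$$

The component c decouples and satisfies

$$R^2\dot\sigma=-\sum_sa_s(h_sy_s+v_s\sigma),\qquad R^2\dot b=-\sum_sa_sm_sy_s,\qquad \dot\zeta=-2a_q\zeta+q\dot b.\tag{A4}$$

**Lemma 3.** *If R is sufficiently large, depending only on q, then for every l ≥ 1 we have $g_l>0$ and (A4) is exponentially stable.*

*Proof.* The inequality $g_l>0$ is the usual stability condition for twisted states [9]. For l ≥ 2q it follows from the monotonicity of $a_m$. For the finitely many l < 2q, (5) gives $g_l/a_q=l^2/z+O(z^{-2})$.

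For m ≥ 0, the ratio $\beta_m=I_{m+1}/I_m$ lies in (0,1), increases with z and decreases with m [10]. We have $h_m=m+z\beta_m-z$ and $h_{m+1}-h_m=z\beta_m'/\beta_m$. It follows that

$$0\le h_{m+1}-h_m\le1,\qquad v_m\ge z\beta_m,$$

and, for large z, $-1\le h_m\le m$.

In the rest of this proof, constants depend only on q. Put $A=a_++a_-$ and $p_s=a_s/A$, and let ⟨·⟩ denote the average with weights $p_s$. Since $p_-\ge\frac12$ and $p_+\le\beta_{|l-q|}$, we have $\langle v\rangle\ge zp_+/2$.

Also $l/2\le\langle m\rangle\le l$. This is immediate for l ≥ 2q, and follows from (5) otherwise. Set

$$\lambda=l/\langle m\rangle\in[1,2],\qquad x=\langle h\rangle\sigma+lb,\qquad \hat h=h_+-h_-\in[0,2q].$$

Then $|b|\le|x|+(q+1)|\sigma|$. Splitting the average of a product into means and covariance gives

$$\begin{aligned}\frac{R^2}2\frac d{dt}(\sigma^2+\lambda b^2)&=-A\Big[x(x+\langle s\rangle\zeta)+p_+p_-(\hat h\sigma+2q\lambda b)(\hat h\sigma+2\zeta)+\langle v\rangle\sigma^2\Big]\\&\le-A\Big[\tfrac12x^2+(\tfrac z2-C)p_+\sigma^2-C\zeta^2\Big].\end{aligned}$$

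Likewise, $|\langle my\rangle|\le Cl(|x|+|\zeta|+p_+|\sigma|)$. For any μ > 0 this yields

$$\mu\zeta\dot\zeta\le-2\mu a_q\zeta^2+A\Big[\tfrac14x^2+p_+\sigma^2+(1+C\mu^2l^2/z^2)\zeta^2\Big].$$

For large z we have $A\le3a_q$ and $a_q\asymp z^{-1/2}$. The identity $\sum_mm^2a_m=z$ gives $Al^2\le Cz$. Choose μ large and then z large. The derivative of $R^2(\sigma^2+\lambda b^2)+\mu\zeta^2$ is then negative definite for every l. ∎

Since $g_l\to2a_q$, the rates $g_l$ are bounded below on $\mathcal I$. The vectors S in (A3) are uniformly bounded, and $|S|=O(la_{l-q})$. In the full system (A1), I use the variables $\xi_c$, $\zeta_c$, $\xi_\nu$ and

$$\zeta_\nu:=\eta_\nu+qb_\nu-S\cdot\xi_\nu.$$

### A.3 The symmetric mode l = 0

Reflection of positions and phases, combined with exchange of the families, splits this mode into two three-dimensional parts.

The odd part contains the rotation and the common phase shift. Modulo these, it consists of the difference of the two radii. By (A1), this difference decays at the rate $2a_q(h_q^2+v_q)/R^2+O(\varepsilon)>0$.

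The even part is the linearization of (7). Remove the time shift by using α as the independent variable. By (4), (9) and (10), the Jacobian J of $(d\rho/d\alpha,\,d\delta/d\alpha)$ with respect to (ρ,δ) satisfies

$$J_{11}\le-c_0n\varepsilon\sin^2n\alpha+C\varepsilon,\qquad J_{12},J_{21}=O(1),\qquad J_{22}\le-c_0/\varepsilon.$$

The squared norm of a perturbation thus has logarithmic derivative at most $-c_0n\varepsilon\sin^2n\alpha+C\varepsilon$. Its integral over a period is negative for large n.

### A.4 Long waves: 1 ≤ l ≤ L

Here L is any fixed integer, and all discreteness terms are $\tilde O(\varepsilon^2)$. Put $Y=(c,\zeta_\nu)$ and $\xi=\xi_\nu$. By (10), system (A1) has the form

$$\begin{aligned}\dot c&=Fc+\delta_*H_1\xi+\tilde O(\varepsilon)Y+\tilde O(\varepsilon^2)\xi,\\ \dot\zeta_\nu&=-g_l\zeta_\nu+\tilde O(\varepsilon)(Y,\xi),\\ R^2\dot\xi&=\delta_*H_2c+\delta_*^2H_3\xi+\mathcal A(t)\xi+\tilde O(\varepsilon^2)Y+\tilde O(\varepsilon^3)\xi.\end{aligned}\tag{A5}$$

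The matrix F is that of (A4). The $H_i$ are constant matrices, independent of n, arising from k = l and m = q. The matrix $\mathcal A$ collects the discreteness terms and the term containing $\dot\rho$. The latter has zero mean, up to $\tilde O(\varepsilon^3)$.

I separate fast and slow variables by the standard Riccati transformation [11]. Write (A5) as $\dot Y=(F_0+A_{11})Y+A_{12}\xi$ and $\dot\xi=A_{21}Y+A_{22}\xi$, where $F_0=\mathrm{diag}(F,-g_l)$. By Lemma 3, the equation

$$X(t)=\int_{-\infty}^te^{F_0(t-t')}\big(A_{12}+A_{11}X-XA_{22}-XA_{21}X\big)(t')\,dt'$$

is a contraction on a ball of periodic matrices of radius $\tilde O(\varepsilon)$. Its solution defines an invariant subspace $Y=X(t)\xi$, on which

$$c=-\delta_*F^{-1}H_1\xi+\tilde O(\varepsilon^2)\xi.$$

The variable $Y-X\xi$ evolves with the matrix $F_0+\tilde O(\varepsilon)$. Its four multipliers are therefore inside the unit circle.

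On the invariant subspace, $\dot\xi=\tilde O(\varepsilon^2)\xi$. The monodromy matrix there is $I-t_0R^{-2}\mathcal B$, where $t_0\mathcal B=\tilde O(\varepsilon)$ and $-\mathcal B/R^2$ equals the time-averaged coefficient matrix up to $\tilde O(\varepsilon^3)$. Each squared sine in a discreteness term averages to $\frac12+O(\varepsilon)$. Hence

$$\mathcal B=\tfrac12G^S_{l-n}+\mathcal L-a_q\delta_*^2\,\Pi+\mathcal R,\tag{A6}$$

where

$$a_q\Pi=H_3-H_2F^{-1}H_1,\qquad \mathcal L\xi=a_M\big((h_M^2+v_M-2z)\sigma,\ M(S\cdot\xi-nb)\big).$$

The term $\mathcal L$ comes from m = q − n in E. By (4), the remaining harmonics and the errors give $\mathcal R=O(a_M)$ for l ≥ 2, and $\mathcal R=O(na_M)$ for l = 1.

Put $\kappa=a_{M-l}\asymp n^la_M$. The dominant term in $G^S_{l-n}$ has s = +1, with

$$d=(h_{M-l},\ l-M),\qquad \tilde d=(h_{M-l}+S_1,\ l-n+S_2).$$

Thus $\mathrm{tr}\,\mathcal B=n^2\kappa(1+o(1))$.

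**The case l = 1.** Translations give the periodic solution $\sigma_\nu=b_\nu=1/r$, $\eta_\nu=0$, $c=0$. One slow multiplier therefore equals 1. The other is $1-t_0R^{-2}\mathrm{tr}\,\mathcal B$, which lies in (0,1).

**The case l ≥ 2.** Write $\mathcal B=\frac12\kappa\,d\tilde d^{\,T}+\mathcal B'$. Then $\mathcal B'=O(\kappa)$. The vectors orthogonal to $d$ and $\tilde d$ are, respectively,

$$w=\Big(1,\ 1-\frac zM+O(n^{-2})\Big),\qquad \tilde w=\Big(1,\ 1+\frac{S_1+S_2-z-q}M+O(n^{-2})\Big).$$

The determinant formula for a rank-one update gives

$$\det\mathcal B=\tfrac12n^2\kappa\big(1+O(1/n)\big)\,w\cdot\mathcal B'\tilde w+O(\kappa^2).\tag{A7}$$

The contributions to $w\cdot\mathcal B'\tilde w$ are as follows.

- The $v_m$ part of the term s = +1 gives $\frac{z^2\kappa}{2n}(1+O(1/n))$.
- The term s = −1 gives $O(\kappa/n^2)$. Its weight is $a_{M-l+2q}$, and its vectors differ from $d$ and $\tilde d$ by O(1).
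- The matrix $\mathcal L$ gives $a_M\big[(M^2-2Mz)-(M-z)^2+O(1)\big]=O(a_M)$, and $\mathcal R$ also gives $O(a_M)$.
- By (9), the Π term gives $-na_M\big(\pi_l/(2|h_q|)+O(1/n)\big)$, where $\pi_l=(1,1)\,\Pi\,(1,1)^T$.

For l ≥ 3, the first contribution dominates. For l = 2, (4) gives $\kappa=4n^2z^{-2}a_M(1+O(1/n))$, so

$$w\cdot\mathcal B'\tilde w=na_M\Big(2-\frac{\pi_2}{2|h_q|}+O(1/n)\Big).\tag{A8}$$

Appendix B proves that $\pi_2\to1$ as R → ∞, while $2|h_q|\to1$ by (5). Choose $R_q$ so that Lemma 3 applies and $\pi_2<4|h_q|$, with $h_q<0$, for all $R>R_q$.

In every case, $\det\mathcal B\asymp n\kappa^2$ is then positive. The eigenvalues of $\mathcal B$ are positive, of orders $n^2\kappa$ and $\kappa/n$. Both slow multipliers lie in (0,1).

### A.5 Short waves: L < l ≤ n/2

The matrices (A2) are nonsymmetric and badly conditioned. A small change of metric makes them positive. For large |k|, let $d,\tilde d$ denote the vectors of the dominant term, for which |m| = |k| − q.

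**Lemma 4.** *Suppose that $|S|\le C_2$, and that Λ is symmetric with $|\Lambda-I|+|\Lambda d-\tilde d|\le C_2/|k|$. For |k| sufficiently large, depending on $C_2$,*

$$\xi\cdot\Lambda G_k^S\xi\ge c_0\,a_{|k|-q}\,|\xi|^2/|k|.$$

*Proof.* After division by $a_{|k|-q}$, the dominant term is at least

$$\tfrac12(\tilde d\cdot\xi)^2+v_m\sigma^2-O(k^{-2})|\xi|^2.$$

Since $\tilde d=(|k|,k)+O(1)$ and $v_m\asymp1/|k|$, this is at least $c_0|\xi|^2/|k|$.

The other term has relative weight $O(k^{-2})$, and its vectors satisfy $|\Lambda d_s-\tilde d_s|=O(1)$. The inequality $XY\ge-(X-Y)^2/4$ bounds its relative contribution below by $-O(k^{-2})|\xi|^2$. ∎

For bounded S, an admissible metric always exists. With $e=\tilde d-d=O(1)$, take

$$\Lambda=I+\frac{ed^T+de^T}{|d|^2}-\frac{(e\cdot d)\,dd^T}{|d|^4}.\tag{A9}$$

Put $\kappa_0=a_{l-q}$ and $\kappa=a_{M-l}\le\kappa_0$, and let U be the norm of the whole perturbation. All harmonics other than k = l, k = l − n and m = q are $\tilde O(\varepsilon^2)$. Define

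$$\mathcal F=\sin n\alpha\;G^S_{l-n}\xi_\nu+\cos n\alpha\;G^0_{l-n}\xi_c,\qquad Z=|\zeta_c|+|\zeta_\nu|.$$

Equations (A1) and (10) give

$$\begin{aligned}R^2\dot\xi_\nu&=-\sin n\alpha\;\mathcal F+\tilde O(\varepsilon)|c|+\tilde O(\kappa)Z+\tilde O(\varepsilon^2+\varepsilon\kappa)U,\\ R^2\dot\xi_c&=-G_l^0\xi_c-\cos n\alpha\;\mathcal F+O(l\kappa_0)|\zeta_c|+\tilde O(\kappa)Z+\tilde O(\varepsilon)U,\\ \dot\zeta_c&=-2a_q\zeta_c+O(l^2\kappa_0)|c|+\tilde O(\varepsilon+\kappa)U,\\ \dot\zeta_\nu&=-g_l\zeta_\nu+\tilde O(\varepsilon+\kappa)U.\end{aligned}\tag{A10}$$

These estimates are uniform in l, and the powers of n in $\tilde O$ do not depend on L. Consider

$$\mathcal E=R^2\big(\xi_\nu\cdot\Lambda_\nu\xi_\nu+\xi_c\cdot\Lambda_c\xi_c\big)+\zeta_c^2+\zeta_\nu^2\asymp U^2.$$

**Case 1: n − 2l ≥ L.** Use (A9) with (k,S) = (l−n, S) for $\Lambda_\nu$, and with (k,S) = (l,0) for $\Lambda_c$. Apply Lemma 4 to the two diagonal terms. The other terms coming from $\mathcal F$ contribute $\tilde O(\kappa)|\xi_c|U$.

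**Case 2: n − 2l < L.** Here $\kappa_0$ decays faster than every power of n, and $G^S_{l-n}=G^0_{l-n}+\tilde O(\kappa\kappa_0)$. Take

$$\Lambda_\nu=\Lambda_c=\mathrm{diag}(1,\,1+2q/n).$$

For S = 0, this metric satisfies Lemma 4 for both k = l and k = l − n. The terms in $\mathcal F$ combine into a dissipation of at least $c_0(\kappa/n)\,|\xi_\nu\sin n\alpha+\xi_c\cos n\alpha|^2$.

In both cases, using $\kappa\le\kappa_0$, the total dissipation is at least

$$c_0\Big(\frac{\kappa_0}l|\xi_c|^2+\frac\kappa n\sin^2n\alpha\,|\xi_\nu|^2+Z^2\Big).$$

For large L it absorbs the terms $O(l^2\kappa_0)|c||\zeta_c|$, because $l^5a_{l-q}\to0$. Young's inequality, applied to the other cross terms, leaves

$$\dot{\mathcal E}\le\Big(-c_0\frac\kappa n\sin^2n\alpha+\kappa\,\tilde O(\vartheta)\Big)\mathcal E,\qquad \vartheta=\frac{\varepsilon^2}{\kappa\kappa_0}+\varepsilon+\kappa+\begin{cases}\kappa/\kappa_0&\text{in Case 1},\\ \kappa_0&\text{in Case 2}.\end{cases}$$

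By (4) and (9),

$$\frac{\varepsilon^2}{\kappa\kappa_0}\le Cn\binom Ml^{-1}=O(n^{1-L}).$$

In Case 1, $\kappa/\kappa_0\le a_{M-l}/a_{M-l-L}=O(n^{-L})$. The other terms of ϑ decay faster than every power of n.

Fix L large enough that $\tilde O(\vartheta)=o(1/n)$. The time average of $\sin^2n\alpha$ is $\frac12+O(\varepsilon)$, so $\mathcal E$ decreases strictly over each period. All six multipliers lie inside the unit circle. ∎

## Appendix B. Forces on a deformed loop

It remains to compute Π as z → ∞, with l and q fixed. Put $\hat a_s=a_{l+sq}/a_q$. Equation (5) gives

$$\hat a_s=1-\frac{l^2+2slq}{2z}+O(z^{-2}),\qquad \sum_s\hat a_sv_s=2z-l^2+O(1/z),\qquad \sum_ss\hat a_sv_s=O(1).$$

In (A3), both $g_l$ and $g_lS$ are $O(a_q/z)$, with $g_l\sim l^2a_q/z$. Thus S remains bounded.

Let ν have coordinates $(\sigma,b,\zeta)$ with $\zeta=S\cdot\xi$. Let $c=-\delta_*F^{-1}H_1\xi$ have coordinates $\delta_*(\sigma',b',\zeta')$. Define

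$$f_s=(h_s\sigma'+lb'+s\zeta')+s(h_s\sigma+lb+s\zeta).$$

At first order in $\delta_*$, the stationary c-equations in (A1) are

$$\begin{aligned}\sum_s\hat a_s\big[h_sf_s+v_s(\sigma'+s\sigma)\big]&=2(h_q\zeta-lq\sigma),\\ \sum_s\hat a_sm_sf_s&=2q\big[(2-h_q)\sigma-lb\big],\\ 2\zeta'&=-\sum_s\hat a_s(h_s\sigma+lb+s\zeta)-2h_q\sigma-2lq(\zeta-qb)/R^2.\end{aligned}\tag{B1}$$

At second order, the position equations for ν give

$$\begin{aligned}(\Pi\xi)_1&=-\sum_ss\hat a_s\big[h_sf_s+v_s(\sigma'+s\sigma)\big]-2(h_q\zeta'-lq\sigma')-2(h_q^2+v_q-2z)\sigma,\\ (\Pi\xi)_2&=-\sum_ss\hat a_sm_sf_s-2q\big[(2-h_q)\sigma'-lb'\big]+2q\zeta.\end{aligned}\tag{B2}$$

After its first equation is divided by z, system (B1) has an invertible limit, so its solution is bounded. Up to errors $O(|\xi|/z)$, the first and third equations give

$$\sigma'=0,\qquad \zeta'=\sigma-lb,\qquad f_s=lb'+\zeta+s\sigma/2.$$

Substituting in (B2), with the same accuracy,

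$$(\Pi\xi)_1=\tfrac12\sigma-(2z-l^2)\sigma+(\sigma-lb)+(2z-\tfrac12)\sigma=(l^2+1)\sigma-lb,$$

$$(\Pi\xi)_2=-l\sigma-2q(lb'+\zeta)+2qlb'+2q\zeta=-l\sigma.$$

Therefore

$$\Pi=\begin{pmatrix}l^2+1&-l\\-l&0\end{pmatrix}+O(1/z),\qquad \pi_l=(l-1)^2+O(1/z).$$

In particular $\pi_2\to1$, as required in (A8). The limiting value $\pi_1=0$ agrees with translation invariance. ∎
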